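\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pd}{projdim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hsupp}{\operatorname{supp}^{hyp}_{\PP}}
\newcommand{\ot}{\otimes}

\title{Hypersurface detection via contractible complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the detection theorem of Negron and Pevtsova: a module over a noncommutative complete intersection has empty hypersurface support exactly when it has finite projective dimension. We show directly that, if the support is empty, the Eisenbud--Shamash resolution of the module is homotopy equivalent to a complex which vanishes in high degrees. The argument applies to any flat deformation over a power series ring, with no finiteness conditions on the algebra or the module.
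\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the hypersurface support of Negron and Pevtsova \cite{NP}. Let $k$ be a field, let $Q$ be a flat algebra over $Z=k[[y_1,\dots,y_n]]$, where $n\geq 1$, and let $R=Q/m_ZQ$ be the closed fiber. A point $c:\Spec(K)\to\PP=\PP(m_Z/m_Z^2)$ is represented by a power series $f$ over $K$ with no constant term and nonzero linear term. The support $\hsupp(M)$ of an $R$-module $M$ records the points at which $M_K$ has infinite projective dimension over the hypersurface $Q_K/(f)$. Our goal is a simple proof of the following form of Dade's lemma \cite{dade}.

\begin{theoremA}[\ref{thm:detection}]
An arbitrary $R$-module $M$ has finite projective dimension if and only if $\hsupp(M)$ is empty.
\end{theoremA}

This is the main result of \cite[Theorem 6.1]{NP}. It is assumed there that $R$ is finite-dimensional with separable semisimple quotient $\Lambda$, and that $Q$ is Noetherian, has finite global dimension, and admits an integral form. Our proof has no use for these hypotheses.

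Let us describe the argument. Write $\PP=\Proj(S)$ with $S=k[\xi_1,\dots,\xi_n]$, and let $\Gamma$ be the graded dual of $S$. A finite resolution of $M$ over $Q$ yields an exact functor $G$ from graded $S$-modules to complexes of projective $R$-modules, with three properties.
\begin{enumerate}
\item $G(S)$ is zero in high homological degrees.
\item $G(\Gamma)$ is a resolution of $M$.
\item $G(L_c)$ is contractible if $c\notin\hsupp(M)$, where $L_c$ is the graded residue field of $S$ at $c$.
\end{enumerate}
Now $S$ and $\Gamma$ are joined by $n$ short exact sequences whose middle terms are built from the $L_c$. So if the support is empty, the resolution (2) is homotopy equivalent to a shift of the complex (1), and the theorem follows.

The functor $G$ also shows that the choice of $f$ is immaterial, and that finite-dimensional modules have closed support (Theorem \ref{thm:indep} and Proposition \ref{prop:closed}). These are the other two results announced in the introduction of \cite{NP}. The detection theorem does not depend on them, and we prove them in the appendix.

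\subsection{Relation to earlier work}

The proof in \cite{NP} studies $\operatorname{RHom}_R(\Lambda,M)$ as a dg module over a polynomial algebra, and identifies its derived fibers using the Koszul duality results of \cite{NP0}. Passing between this cohomology and projective dimension, with a bound which is uniform in $c$, requires prime ideal theory in $Q$ and Iwanaga's theorem on Gorenstein rings. In the commutative case there is another proof, due to Benson, Iyengar, Krause and Pevtsova \cite[Appendix]{BIKP}. It inducts on the codimension and uses the Kronecker quiver lemma of \cite{BCR}, again together with a homological test for finite dimension. Bergh and Jorgensen \cite{BJ} give a related induction for finitely generated modules.

The simplification here comes from resolving $M$ in place of $\Lambda$, and tracking contractibility in place of cohomology. One then needs no test module, uniform bound, duality, or Kronecker lemma. Apart from textbook facts, everything we use is proved below.

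The individual tools are not new. The constructions of Section \ref{sect:homotopies} are due to Shamash \cite{shamash} and Eisenbud \cite[\S7]{eisenbud}; see also \cite{AB2}, and \cite[\S8]{carroll} for one central element in a noncommutative ring. The use of the generic equation $\sum y_i\xi_i$ comes from Avramov and Buchweitz \cite{AB} and Burke and Walker \cite{BW}. The latter authors build resolutions of finitely generated modules, over commutative rings, from the sheaf cohomology of matrix factorizations. This is the closest antecedent of our last step, in which $\Gamma$ appears as the top local cohomology of $S$. Proposition \ref{prop:vanish} adapts the reduction to residue fields of Neeman \cite[\S2]{neeman} (compare Hashimoto \cite{hashimoto}). The overall passage from fibers, to localizations, to boundedness is shared with \cite[\S6]{NP}.

\section{Background and conventions}

Modules are left modules, of arbitrary size, and $\ot$ means $\ot_k$. Gradings are homological, with $(\Sigma X)_m=X_{m-1}$. A \emph{contraction} of a complex $(X,D)$ is a linear map $h$ of degree $1$ with $Dh+hD=1$.

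\subsection{The standing setup}

We fix $Z=k[[y_1,\dots,y_n]]$, with maximal ideal $m_Z$, and a flat $Z$-algebra $Q$ in which $Z$ is central. We put $R=Q/m_ZQ$. By flatness, $y_i$ is a nonzerodivisor on $Q/(y_1,\dots,y_{i-1})$. We assume $n\geq 1$. (If $n=0$ in the setting of \cite{NP}, then $R=Q$ has finite global dimension and there is nothing to prove.)

For a field extension $K$ of $k$ we write
\[
Z_K=K[[y_1,\dots,y_n]],\quad Q_K=Z_K\ot_ZQ,\quad R_K=K\ot R,\quad M_K=K\ot M.
\]
When $Q$ has an integral form, $Q_K$ is the base change of \cite[\S5.2]{NP}. The algebra $Q_K$ is flat over $Z_K$, with closed fiber $R_K$, and $Z_K$ is flat over $Z$ by the local criterion for flatness.

We will use the standard inequality \cite[Theorem 4.3.1]{weibel}
\begin{equation}\label{eq:rings}
\pd_A(N)\leq\pd_B(N)+\pd_A(B)
\end{equation}
for a ring map $A\to B$ and a $B$-module $N$.

\subsection{Some graded modules}\label{sect:modules}

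Let $S=k[\xi_1,\dots,\xi_n]$, where the $\xi_i$ are dual to the basis $\bar y_i$ of $m_Z/m_Z^2$ and have degree $-2$. Thus $\PP=\Proj(S)$. For a $K$-point $c=[a_1:\dots:a_n]$ of $\PP$ we have the graded $S$-module
\[
L_c=K[t,t^{-1}],\qquad \deg(t)=-2,\qquad \xi_i\text{ acting as }a_it.
\]
Rescaling the $a_i$ amounts to rescaling $t$, so $L_c$ depends only on $c$, up to $K$-linear isomorphism.

For any variable $t$ of degree $-2$, we write $k[t^{-1}]$ for the $k[t]$-module defined by the exact sequence
\begin{equation}\label{eq:laurent}
0\to\Sigma^{-2}k[t]\xrightarrow{\ t\ }k[t,t^{-1}]\to k[t^{-1}]\to 0.
\end{equation}
It has basis $1,t^{-1},t^{-2},\dots$, and $t$ acts on it surjectively with kernel $k$. We put
\[
\Gamma=k[\xi_1^{-1}]\ot\cdots\ot k[\xi_n^{-1}].
\]

\section{Homotopies and resolutions}\label{sect:homotopies}

In this section $M$ is an $R$-module which has a projective resolution $(F,\partial)$ over $Q$ of finite length $d$.

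\subsection{The functor $G$}

We use multi-indices $\alpha\in\mathbb{Z}_{\geq0}^n$.

\begin{lemma}\label{lem:D}
There are $Q$-linear maps $\sigma_\alpha:F\to F$ of degree $2|\alpha|-1$, with $\sigma_0=\partial$, such that $D=\sum_\alpha\xi^\alpha\sigma_\alpha$ satisfies
\[
D^2=y_1\xi_1+\dots+y_n\xi_n\qquad\text{in }\End_Q(F)[\xi_1,\dots,\xi_n].
\]
\end{lemma}

\begin{proof}
Put $w=\sum y_i\xi_i$, which is a central element. Suppose that $U=\sum_{|\alpha|<j}\xi^\alpha\sigma_\alpha$ has been chosen so that
\[
w-U^2=\sum_{|\alpha|\geq j}\xi^\alpha u_\alpha
\]
for some maps $u_\alpha$. For $j=1$ we may take $U=\partial$. Since $U$ commutes with $w-U^2$, comparing lowest order terms shows that $\partial$ commutes with each $u_\alpha$ with $|\alpha|=j$.

If $j=1$ these chain maps are the $y_i$, which induce zero on $M$. If $j>1$ they have positive degree $2j-2$. In both cases they are null-homotopic, as $F$ is a projective resolution. So for $|\alpha|=j$ we can write $u_\alpha=\partial\sigma_\alpha+\sigma_\alpha\partial$, and adding the terms $\xi^\alpha\sigma_\alpha$ to $U$ advances the induction. The process ends because $F$ is bounded.
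\end{proof}

Fix such a $D$. For a graded $S$-module $L$, it acts with degree $-1$ on the graded projective $Q$-module $L\ot F$, by $D(l\ot x)=\sum\xi^\alpha l\ot\sigma_\alpha x$. Modulo $m_Z$ its square is zero.

\begin{definition}
We let $G(L)$ denote the complex of projective $R$-modules $L\ot(F/m_ZF)$, with differential $D$.
\end{definition}

As the tensor product is over a field, $G$ takes short exact sequences to degreewise split exact sequences. It also respects shifts and increasing unions. Since $S$ lies in nonpositive degrees,
\begin{equation}\label{eq:bounded}
G(S)_m=0\quad\text{for }m>d.
\end{equation}

\subsection{Resolutions over quotients}

\begin{lemma}\label{lem:quotient}
Let $f$ be a central nonzerodivisor in a ring $A$. Let $X$ be a nonnegatively graded projective $A$-module, with commuting endomorphisms $D$ and $t$ of degrees $-1$ and $-2$, such that $D^2=ft$ and $t$ is surjective. If $(\ker t,D)$ resolves a module $N$ with $fN=0$, then $(X/fX,D)$ is a projective resolution of $N$ over $A/(f)$.
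\end{lemma}

\begin{proof}
Both $X_0$ and $X_1$ lie in $\ker t$, so $H_0(X/fX)=N/fN=N$. Let $z\in X_m$, with $m>0$, be a cycle modulo $f$. As $t$ is surjective, $Dz=ftx=D^2x$ for some $x$. Then $z'=z-Dx$ satisfies $Dz'=0$. Hence $ftz'=D^2z'=0$, and so $tz'=0$. Thus $z'$ is a cycle of positive degree in $\ker t$, and is therefore a boundary. It follows that $z\in DX$.
\end{proof}

\begin{proposition}\label{prop:resolution}
The complex $G(\Gamma)$ is a projective resolution of $M$ over $R$.
\end{proposition}

\begin{proof}
Let $\Gamma^i=k[\xi_1^{-1}]\ot\cdots\ot k[\xi_i^{-1}]$, the submodule of $\Gamma$ killed by $\xi_{i+1},\dots,\xi_n$. We show by induction that
\[
P^i=\Gamma^i\ot F/(y_1,\dots,y_i)F,
\]
with differential $D$, resolves $M$. We have $P^0=F$ and $P^n=G(\Gamma)$. On $X=\Gamma^i\ot F/(y_1,\dots,y_{i-1})F$ we have $D^2=y_i\xi_i$, and $\xi_i$ is surjective with kernel $P^{i-1}$. So Lemma \ref{lem:quotient}, with $A=Q/(y_1,\dots,y_{i-1})$ and $f=y_i$, takes us from $P^{i-1}$ to $P^i$.
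\end{proof}

\section{Hypersurface support}

A \emph{representative} of a $K$-point $c$ of $\PP$ is an element $f=\sum g_iy_i$ of $Z_K$ such that $c=[a_1:\dots:a_n]$, where $a_i$ is the constant term of $g_i$.

\begin{definition}[{\cite[\S5.4]{NP}}]
The set $\hsupp(M)\subset\PP$ consists of the images of those points $c:\Spec(K)\to\PP$ which have a representative $f$ with $\pd_{Q_K/(f)}(M_K)=\infty$.
\end{definition}

\subsection{Periodic complexes at points}

\begin{proposition}\label{prop:point}
Let $M$ and $G$ be as in Section \ref{sect:homotopies}, and let $f$ represent a $K$-point $c$. If $M_K$ has finite projective dimension over $Q_K/(f)$, then $G(L_c)$ is contractible as a complex of $R_K$-modules, and hence as a complex of $R$-modules.
\end{proposition}

\begin{proof}
By flatness, $F_K=Z_K\ot_ZF$ is a projective resolution of $Z_K\ot_ZM=M_K$ over $Q_K$. Write $f=\sum g_iy_i$ and substitute $\xi_i=g_it$ in $D$. We obtain $D_f\in\End_{Q_K}(F_K)[t]$, with constant term $\partial$ and with $D_f^2=ft$. It makes
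\[
P_f=k[t^{-1}]\ot F_K/fF_K\qquad\text{and}\qquad T_f=k[t,t^{-1}]\ot F_K/fF_K
\]
into complexes. The element $f$ is a nonzerodivisor on $Q_K$, by flatness, so Lemma \ref{lem:quotient} applies to $X=k[t^{-1}]\ot F_K$. It shows that $P_f$ is a projective resolution of $M_K$ over $Q_K/(f)$. The complex $T_f$ is $2$-periodic, and agrees with $P_f$ in degrees $\geq d$.

By hypothesis, all high syzygies in $P_f$ are projective. So $T_f$ is exact, with projective modules of cycles, in all high degrees. By periodicity this holds in every degree, and therefore $T_f$ is contractible. Reducing modulo $y_1,\dots,y_n$ replaces each $g_i$ by $a_i$. Thus $R_K\ot_{Q_K}T_f=G(L_c)$, and this complex is contractible as well.
\end{proof}

\subsection{Representatives and finite-dimensional modules}

The next two statements are proved in the appendix, and are not used in Section \ref{sect:detection}.

\begin{theorem}[{cf.\ \cite[Theorem 2.1]{AI}, \cite[\S5.3]{NP}}]\label{thm:indep}
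For any $R$-module $M$ and any $K$-point $c$, finiteness of $\pd_{Q_K/(f)}(M_K)$ does not depend on the representative $f$ of $c$.
\end{theorem}

\begin{proposition}[{cf.\ \cite[\S5.5]{NP}}]\label{prop:closed}
Suppose that $Q$ is Noetherian of finite global dimension, that $R$ is finite-dimensional, and that $\Lambda=R/\operatorname{Jac}(R)$ is separable. If $V$ is a finite-dimensional $R$-module, then $\hsupp(V)$ is the support of a coherent sheaf on $\PP$.
\end{proposition}

\section{The detection theorem}\label{sect:detection}

\begin{theorem}\label{thm:detection}
For an arbitrary $R$-module $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\pd_R(M)<\infty$.
\item[(b)] $\hsupp(M)=\emptyset$.
\item[(c)] Each point of the scheme $\PP$, taken over its residue field $K$, has at least one representative $f$ with $\pd_{Q_K/(f)}(M_K)<\infty$.
\end{enumerate}
\end{theorem}

We first pass from the points of $\PP$ to its standard affine charts.

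\subsection{A vanishing result}

Take $M$ and $G$ as in Section \ref{sect:homotopies}. Call a graded $S$-module $L$ \emph{null} if $G(L)$ is contractible over $R$. All submodules and quotients below are graded.

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item If two terms of a short exact sequence are null, then so is the third.
\item If every nonzero quotient of $L$ has a nonzero null submodule, then $L$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
A degreewise split exact sequence of complexes gives a triangle in the homotopy category, and (1) follows.

For (2), Zorn's lemma provides a pair $(L',h)$, consisting of a submodule $L'\subset L$ and a contraction $h$ of $G(L')$, which is maximal under extension. If $L'\neq L$, choose $L''\supsetneq L'$ with $L''/L'$ null. Let $h'$ be a contraction of $G(L''/L')$, and let $s$ be a degreewise section of $G(L'')\to G(L''/L')$. Then $Dsh'+sh'D$ is a section which commutes with $D$. So $G(L')$ has a contractible complement in $G(L'')$, and $h$ extends to $G(L'')$. This contradicts maximality.
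\end{proof}

\begin{proposition}\label{prop:vanish}
Suppose that $L_c$ is null for each point $c$ of $\PP$, taken over its residue field. Then, for each $i$, every graded $S[\xi_i^{-1}]$-module is null.
\end{proposition}

\begin{proof}
Put $A=S[\xi_i^{-1}]$. As $A$ is Noetherian, each nonzero graded $A$-module has an associated prime, that is, it contains a shift of $A/\mathfrak q$ for some homogeneous prime $\mathfrak q$. By Lemma \ref{lem:null}(2), it suffices to show that all such $A/\mathfrak q$ are null.

Suppose not, and let $\mathfrak p$ be maximal among the homogeneous primes for which $A/\mathfrak p$ is not null. It defines a point $c$ of $\PP$, and inverting the nonzero homogeneous elements of $A/\mathfrak p$ yields $L_c$. Consider the exact sequence
\[
0\to A/\mathfrak p\to L_c\to C\to 0.
\]
Each homogeneous element of $C$ is killed by $\mathfrak p$, and also by some element outside of $\mathfrak p$. Hence every nonzero quotient of $C$ contains a shift of some $A/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$, and this is null by maximality. So $C$ is null by Lemma \ref{lem:null}(2). Then $A/\mathfrak p$ is null by Lemma \ref{lem:null}(1), a contradiction.
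\end{proof}

\subsection{Proof of Theorem \ref{thm:detection}}

\begin{proof}
Assume (a), and let $f$ represent a $K$-point. The local ring $Z_K/(f)$ is regular, so $K$ has a finite free resolution over it. Tensoring with the flat algebra $Q_K/(f)$ gives a finite free resolution of $R_K$ over $Q_K/(f)$. Since $\pd_{R_K}(M_K)\leq\pd_R(M)$, we get (b) from \eqref{eq:rings}. Clearly (b) implies (c).

Assume (c). At the $k$-rational point $[1:0:\dots:0]$ we find $f$ with $\pd_{Q/(f)}(M)$ finite, so $\pd_Q(M)$ is finite by \eqref{eq:rings}. We may therefore choose $F$, of length $d$, and form $G$. By Propositions \ref{prop:point} and \ref{prop:vanish}, every graded $S$-module on which some $\xi_i$ acts invertibly is null.

Consider the $S$-modules
\[
J^i=k[\xi_1^{-1}]\ot\cdots\ot k[\xi_i^{-1}]\ot k[\xi_{i+1}]\ot\cdots\ot k[\xi_n],
\]
which run from $J^0=S$ to $J^n=\Gamma$. The sequence \eqref{eq:laurent}, placed in the $i$-th factor, gives an exact sequence
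\[
0\to\Sigma^{-2}J^{i-1}\to J^{i-1}[\xi_i^{-1}]\to J^i\to 0.
\]
Its middle term is null, so the resulting triangle provides a homotopy equivalence $G(J^i)\simeq\Sigma^{-1}G(J^{i-1})$. Composing these, we obtain
\[
G(\Gamma)\simeq\Sigma^{-n}G(S).
\]
The left side is a projective resolution of $M$ over $R$, by Proposition \ref{prop:resolution}. The right side is zero in degrees $>d-n$, by \eqref{eq:bounded}. Hence $\Ext^m_R(M,N)=0$ for all $R$-modules $N$ and all $m>d-n$, which proves (a).
\end{proof}

\appendix

\section{Proofs of Theorem \ref{thm:indep} and Proposition \ref{prop:closed}}

\subsection{A converse to Proposition \ref{prop:point}}

Take $M$ and $G$ as in Section \ref{sect:homotopies}, let $f$ represent a $K$-point $c$, and put $B=Q_K/(f)$. The complexes $P_f$ and $T_f$ were constructed without any assumption on $\pd_B(M_K)$. They give
\begin{equation}\label{eq:ext}
\Ext^m_B(M_K,N)=H^m\Hom_{R_K}(G(L_c),N)
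\end{equation}
for all $R_K$-modules $N$ and all $m>d$.

\begin{lemma}\label{lem:converse}
The following are equivalent.
\begin{enumerate}
\item $\pd_B(M_K)<\infty$.
\item $G(L_c)$ is contractible over $R_K$.
\item $\Ext^{>d}_B(M_K,N)=0$ for all $R_K$-modules $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{prop:point} and \eqref{eq:ext} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3). We show, by descending induction on $i$, that $\Ext_B^{>d}(M_K,-)$ vanishes on all $B$-modules killed by $y_1,\dots,y_i$. The case $i=n$ is (3), and the case $i=0$ gives (1).

Let $N$ be killed by $y_1,\dots,y_{i-1}$. The induction hypothesis applies to the kernel and cokernel of $y_i:N\to N$. So for $m>d$ the maps
\[
\Ext^m_B(M_K,N)\to\Ext^m_B(M_K,y_iN)\to\Ext^m_B(M_K,N)
\]
are both surjective. Their composite is multiplication by the central element $y_i$, which is zero because $y_iM_K=0$. Thus $\Ext^m_B(M_K,N)=0$.
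\end{proof}

\subsection{Independence of the representative}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Replacing $Q$ and $M$ by $Q_K$ and $M_K$, we may assume $K=k$. If $\pd_{Q/(f)}(M)$ is finite for one representative, then $\pd_Q(M)$ is finite by \eqref{eq:rings}, and Lemma \ref{lem:converse} applies. Condition (2) of that lemma does not involve $f$.
\end{proof}

When $Q$ has finite global dimension we also recover the graded identifications of \cite[\S5.3]{NP}. Indeed, for $K=k$ the complex $R\ot_QP_f$ depends only on the class $\bar f\in m_Z/m_Z^2$. The same is then true of $\Ext^*_{Q/(f)}(M,N)$ and $\Tor_*^{Q/(f)}(N',M)$, for all $R$-modules $M$ and $N$ and all right $R$-modules $N'$.

\subsection{Closedness}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Form $G$ from a finite resolution $F$ of $V$ by finitely generated projective $Q$-modules. Enlarging $K$ to $K'$ replaces $G(L_c)$ by $K'\ot_KG(L_c)$, which contains $G(L_c)$ as an $R_K$-linear summand. So condition (2) of Lemma \ref{lem:converse} is unaffected, and we may test each point $c$ of $\PP$ over its residue field $K$.

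The complex
\[
E=\Hom_R(G(\Gamma),\Lambda)=S\ot\Hom_Q(F,\Lambda)
\]
is finite and free over $S$, with $S$-linear differential. This makes its cohomology $\Ext^*_R(V,\Lambda)$ a finitely generated $S$-module. Let $\mathcal E_V$ be the sum of the coherent sheaves associated to its even and odd parts.

Since $L_c$ is its own graded $K$-dual, the periodic complex $L_c\ot_SE$ is isomorphic to $\Hom_{R_K}(G(L_c),\Lambda_K)$. By \eqref{eq:ext}, it is acyclic exactly when $\Ext_B^{>d}(V_K,\Lambda_K)=0$. This is equivalent to condition (3) of Lemma \ref{lem:converse}. Indeed, every $R_K$-module has a finite filtration by modules over the semisimple algebra $\Lambda_K$, and $\Ext^m_B(V_K,-)$ commutes with sums because $P_f$ is finitely generated in each degree. So $c\notin\hsupp(V)$ if and only if $L_c\ot_SE$ is acyclic.

Let $E'$ be the homogeneous localization of $E$ at $c$. It is a complex of finite free modules over the regular local ring $\mathcal O_{\PP,c}$, with closed fiber $L_c\ot_SE$, and it is acyclic exactly when $(\mathcal E_V)_c=0$. For a nonzerodivisor $x$ in the maximal ideal, $E'/xE'$ is acyclic if and only if $x$ acts bijectively on $H^*(E')$. By Nakayama's lemma this means $H^*(E')=0$. Repeating this along a regular system of parameters shows that $E'$ is acyclic if and only if its closed fiber is. Hence $\hsupp(V)$ is the support of $\mathcal E_V$.
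\end{proof}

\begin{thebibliography}{99}

\bibitem{AB2} L.~L. Avramov and R.-O. Buchweitz. Homological algebra modulo a regular sequence with special attention to codimension two. \emph{J. Algebra}, 230:24--67, 2000.

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz. Support varieties and cohomology over complete intersections. \emph{Invent. Math.}, 142:285--318, 2000.

\bibitem{AI} L.~L. Avramov and S.~B. Iyengar. Restricting homology to hypersurfaces. arXiv:1803.06715.

\bibitem{BCR} D.~J. Benson, J.~F. Carlson, and J. Rickard. Complexity and varieties for infinitely generated modules, II. \emph{Math. Proc. Cambridge Philos. Soc.}, 120:597--615, 1996.

\bibitem{BIKP} D. Benson, S.~B. Iyengar, H. Krause, and J. Pevtsova. Rank varieties and $\pi$-points for elementary supergroup schemes. arXiv:2008.02727.

\bibitem{BJ} P.~A. Bergh and D.~A. Jorgensen. A generalized Dade's Lemma for local rings. arXiv:1601.01238.

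\bibitem{BW} J. Burke and M.~E. Walker. Matrix factorizations in higher codimension. arXiv:1205.2552.

\bibitem{carroll} S.~P. Carroll. Eventually periodic resolutions with applications to integral group rings. arXiv:2510.18748.

\bibitem{dade} E.~C. Dade. Endo-permutation modules over $p$-groups, II. \emph{Ann. of Math.}, 108:317--346, 1978.

\bibitem{eisenbud} D. Eisenbud. Homological algebra on a complete intersection, with an application to group representations. \emph{Trans. Amer. Math. Soc.}, 260:35--64, 1980.

\bibitem{hashimoto} M. Hashimoto. Acyclicity of complexes of flat modules. arXiv:1012.1394.

\bibitem{neeman} A. Neeman. The chromatic tower for $D(R)$. \emph{Topology}, 31:519--532, 1992.

\bibitem{NP} C. Negron and J. Pevtsova. Hypersurface support for noncommutative complete intersections. arXiv:2012.15453.

\bibitem{NP0} C. Negron and J. Pevtsova. Support for integrable Hopf algebras via noncommutative hypersurfaces. \emph{Int. Math. Res. Not. IMRN}, 2023.

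\bibitem{shamash} J. Shamash. The Poincar\'e series of a local ring. \emph{J. Algebra}, 12:453--470, 1969.

\bibitem{weibel} C.~A. Weibel. \emph{An introduction to homological algebra}. Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
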